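# A short construction of bounded oscillating wandering domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evdoridou, Rippon and Stallard proved that every sequence of finite Blaschke products is approximately realised on an orbit of bounded oscillating wandering domains of an entire function. They deduced that all six possible types of simply connected oscillating wandering domain occur. We give short proofs of both theorems at full strength. The only approximation theorem used is Runge's theorem for two discs. Adding a high power of a linear function to the model map makes the oscillation itself force the domains to be bounded.

## 1. Introduction

### The theorems

Write $D(z,r)$ for an open disc and $\mathbb D=D(0,1)$. Let $\operatorname{dist}_U$ denote hyperbolic distance in $U$, with density $2/(1-|w|^2)$ on $\mathbb D$. Let $F(f)$ and $J(f)$ be the Fatou and Julia sets of $f$. A wandering domain is *oscillating* if the iterates on it have both $\infty$ and a finite constant among their limit functions.

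Let $(b_n)_{n\ge0}$ be finite Blaschke products of degrees $d_n\ge1$. Given numbers with $\alpha_0=1$ and $0<\alpha_{n+1}\le\alpha_n/6$, put
$$a_n=9n+4\alpha_n,\qquad \kappa_n=a_n+3,\qquad \ell_0=1,\qquad \ell_{n+1}=\ell_n+n+3,$$
$$D_n=D(9n,\alpha_n),\qquad \Delta_n=D(a_n,\alpha_n),\qquad G_n=D(\kappa_n,1).$$
The model map is
$$
\varphi(z)=\begin{cases}
z+9, & z\in\overline{D_n},\\
\kappa_n+(z-a_n)/\alpha_n, & z\in\overline{D(a_n,2\alpha_n)},\\
\alpha_{n+1}b_n(z-\kappa_n)+4\alpha_{n+1}, & z\in\overline{D(\kappa_n,5/4)}.
\end{cases}
$$
For $n=0$ the last two discs overlap slightly, and there we use the third formula. That formula may have poles, but we use it only on smaller discs containing none.

The model orbit $V_m=\varphi^m(\Delta_0)$ consists of the discs
$$
V_m=D(\zeta_m,\rho_m)=\begin{cases}
\Delta_n, & m=\ell_n-1,\\
G_n, & m=\ell_n,\\
D(9k+4\alpha_{n+1},\alpha_{n+1}), & m=\ell_n+k+1,\quad 0\le k\le n.
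\end{cases}
$$
Set
$$\varepsilon_0=1/24,\qquad \varepsilon_{\ell_n+k}=\alpha_{n+1}^2/2^{k+1}\quad(0\le k\le n+2).$$

**Theorem 1** ([ERS, Theorem 1.1]). *For a suitable choice of $(\alpha_n)$ there is a transcendental entire function $f$ with an orbit $(U_m)_{m\ge0}$ of bounded, simply connected, oscillating wandering domains such that, for all $m,n\ge0$:*

*(i) $\overline{D(\zeta_m,r_m)}\subset U_m\subset D(\zeta_m,R_m)$, where $0<r_m<\rho_m<R_m$ and $r_m\sim\rho_m\sim R_m$ as $m\to\infty$;*

*(ii) $|f-\varphi|\le\varepsilon_m$ on $\overline{D(\zeta_m,R_m)}$;*

*(iii) $f(9n)=9(n+1)$ and $f'(9n)=1$;*

*(iv) $f:U_m\to U_{m+1}$ has degree $q_m$, where $q_{\ell_n}=d_n$ and $q_m=1$ otherwise.*

*Moreover, there are constants $0<k_n<1<K_n$, tending to $1$, with the following property.*

*(v) If $z,z'\in U_0$ and $f^{\ell_N}(z),f^{\ell_N}(z')\in\overline{D(\kappa_N,r_{\ell_N})}$, then for $n\ge N$,*
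$$k_n\operatorname{dist}_{G_n}(f^{\ell_n}(z),f^{\ell_n}(z'))\le\operatorname{dist}_{U_{\ell_n}}(f^{\ell_n}(z),f^{\ell_n}(z'))\le K_n\operatorname{dist}_{G_n}(f^{\ell_n}(z),f^{\ell_n}(z')).$$

*If every $b_n$ is real-symmetric, then $f$ can be taken real-symmetric.*

The second theorem refers to the classification in [BEFRS1, Theorems A and C]. For an orbit $(U_m)$ of simply connected wandering domains, exactly one of the following holds for the distances $\operatorname{dist}_{U_m}(f^m(z),f^m(z'))$, where $z,z'\in U_0$:

- *Contracting:* they tend to $0$ for all pairs.
- *Semi-contracting:* for all pairs whose orbits never merge, they tend to a positive limit without attaining it.
- *Eventually isometric:* for all such pairs, they are constant from some time on.

Also, the Euclidean distance from $f^m(z)$ to $\partial U_m$ behaves in one of three ways, independently of $z$. It stays away from $0$, or it tends to $0$ along one subsequence and stays away from $0$ along another (*bungee*), or it tends to $0$ (*converging*). The first is impossible for oscillating domains, which leaves six types.

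**Theorem 2** ([ERS, Theorem 1.2]). *Each of the six types is realised by a bounded, simply connected, oscillating wandering domain of a transcendental entire function.*

### Previous proofs

Oscillating wandering domains were first constructed by Eremenko and Lyubich [EL]. The chain of translations with quadratically small errors comes from their paper.

The proof of Theorem 1 in [ERS] uses their approximation lemma with interpolation. For the main difficulty, the outer inclusion in (i), it invokes [BEFRS1, Theorem D]. This requires an auxiliary attracting basin and almost closed arcs that are mapped into it. Details of (iv) and (v) are also referred to [BEFRS1]. Theorem 2 is then deduced by six separate orbit analyses, one of which uses the Schwarzian derivative.

Boc Thaler [BT] constructed oscillating wandering domains of prescribed shape, by making preimages of an attracting point accumulate on the boundary. The iterates are univalent on his domains, so this covers only the eventually isometric case.

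The strongest result I know of is due to Evdoridou, Martí-Pete and Rempe [EMR]. They realise very general wandering dynamics up to smooth conjugacy, and obtain Theorem 2 with smooth Jordan domains. Their proof uses interpolation at critical orbits and a conjugacy theorem for non-autonomous systems. Their oscillating theorem prescribes the return maps, rather than every step as in Theorem 1. We do not recover their conjugacy or boundary regularity.

### What is new

The contribution is the proofs, which rest on three simplifications.

1. **Boundedness comes from oscillation.** One extra term in the model makes $|f|\ge1$ on a full circle just outside $G_n$. If $U_m$ were too large, the images of some path in $U_m$ would cross all but finitely many of these circles. But the next images of that path must tend to $0$. This replaces Theorem D, the arcs and the attracting basin.
2. **No interpolation theorem is needed.** Writing $f(z)=z+9+\sin^2(\pi z/9)h(z)$ gives both (iii) and the quadratic error bound.
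3. **One estimate gives all six types.** Our choice of $(\alpha_n)$ makes the errors summable in the hyperbolic metric.

The proof also gives explicit $k_n,K_n$, independent of $z,z',N$, and shows that the hypothesis of (v) holds for every pair once $N$ is large.

The inner and outer discs below follow [BEFRS1, ERS]. Following a path across circles of large minimum modulus is a classical argument of Baker [B]. Beyond Runge's theorem, the proof of Theorem 1 uses only textbook complex analysis and the complete invariance of $F(f)$.

## 2. Approximation on a row of discs

We use Runge's theorem in this form: a function holomorphic near a union of at most two disjoint closed discs is a uniform limit of polynomials on that union. The following consequence is standard.

**Lemma 3.** *Let $E_0,E_1,\dots$ be disjoint closed discs with real centres $0=x_0<x_1<\cdots$ tending to $\infty$. Let $h_j$ be holomorphic near $E_j$, and let $e_j>0$. Then there is an entire function $h$ with $|h-h_j|\le e_j$ on $E_j$ for all $j$.*

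*Proof.* We may assume that $(e_j)$ decreases. Let $B_j$ be the smallest closed disc centred at $0$ that contains $E_j$, and let $B_{-1}=\emptyset$. Then $B_{j-1}$ contains $E_0,\dots,E_{j-1}$ and misses $E_j$. Choose polynomials $P_j$ successively with
$$|P_j|\le 2^{-j-1}e_j\ \text{ on }B_{j-1},\qquad |P_0+\dots+P_j-h_j|\le2^{-j-1}e_j\ \text{ on }E_j.$$
The sum $h=\sum P_j$ converges locally uniformly and has the required property. ∎

## 3. Proof of Theorem 1

Call an index $m$ *affine* if it is not one of the $\ell_n$. Use the coordinate $w=(z-\zeta_m)/\rho_m$ near each $V_m$. In these coordinates $\varphi:V_m\to V_{m+1}$ is the identity if $m$ is affine, and is $b_n$ if $m=\ell_n$.

### Step 1. The constants

We define $\alpha_n$ together with relative margins $t_m$, starting from $\alpha_0=1$ and $t_0=1/6$. Given $\alpha_n$ and $t_{\ell_n-1}$, choose $\delta_n$ so small that
$$0<\delta_n\le t_{\ell_n-1}^2,\qquad \tfrac12<|b_n(w)|<2\quad\text{whenever }\bigl||w|-1\bigr|\le3\delta_n.\tag{1}$$
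Since $|b_n|<1$ inside the unit circle and $|b_n|>1$ outside it, the number
$$\mu_n=\min\bigl\{\bigl||b_n(w)|-1\bigr|:\ |w|=1\pm\delta_n\bigr\}$$
lies in $(0,1)$. Put
$$\alpha_{n+1}=\mu_n\alpha_n/6,\qquad t_{\ell_n}=\delta_n,\qquad t_{\ell_n+k}=2^{1-k}\alpha_{n+1}\quad(1\le k\le n+2).\tag{2}$$
Then $t_m\le1/6$ for all $m$, and $t_m\to0$. For affine $m$,
$$t_{m+1}\le t_m/2,\qquad \varepsilon_m=\rho_mt_m/4,\qquad \rho_{m+1}\ge\rho_m.\tag{3}$$

Define inner, outer and barrier discs by
$$I_m=\overline{D(\zeta_m,(1-t_m)\rho_m)},\qquad O_m=D(\zeta_m,R_m),\qquad W_n=\overline{D(\kappa_n,1+3\delta_n)},$$
where $R_m=(1+t_m)\rho_m$.

### Step 2. The function

By (1), $W_n$ has radius at most $13/12$ and $\varphi$ is holomorphic near it. Consider
$$\psi_n(z)=\varphi(z)+\Bigl(\frac{z-\kappa_n}{1+2\delta_n}\Bigr)^{p_n}.$$
As the integer $p_n$ tends to $\infty$, the added term tends uniformly to $0$ on $\overline{O_{\ell_n}}$ and to $\infty$ on $\partial W_n$. Fix $p_n$ so that
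$$|\psi_n-\varphi|\le\varepsilon_{\ell_n}/2\ \text{ on }\overline{O_{\ell_n}},\qquad |\psi_n|\ge2\ \text{ on }\partial W_n.$$

The discs $\overline{D_n}$, $\overline{O_{\ell_n-1}}$, $W_n$ have centres $9n$, $9n+4\alpha_n$, $9n+4\alpha_n+3$ and radii at most $\alpha_n$, $7\alpha_n/6$, $13/12$. Listed for $n=0,1,\dots$, they are therefore disjoint and run from left to right. The function $s(z)=\sin^2(\pi z/9)$ has no zeros on $\overline{O_{\ell_n-1}}$ or $W_n$.

Apply Lemma 3 on these three families of discs, with respective targets
$$0,\qquad \frac{\varphi(z)-z-9}{s(z)},\qquad \frac{\psi_n(z)-z-9}{s(z)}.$$
With small enough tolerances, we obtain an entire function $h$ such that $h$ and
$$f(z)=z+9+s(z)h(z)$$
satisfy
$$|h|\le2^{-n-8}\ \text{ on }\overline{D_n},\qquad |f-\varphi|\le\varepsilon_{\ell_n-1}\ \text{ on }\overline{O_{\ell_n-1}},\qquad |f-\psi_n|\le\varepsilon_{\ell_n}/2\ \text{ on }W_n.$$
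If all $b_n$ are real-symmetric, replace $h(z)$ by $\frac12\bigl(h(z)+\overline{h(\bar z)}\bigr)$, which preserves these bounds.

Property (iii) holds because $s$ has a double zero at $9n$. The function $f(z)-z-9$ has infinitely many zeros, and it is not identically zero because $|f(7)|<1$. So $f$ is transcendental. Also,
$$|f|\ge1\quad\text{on }\partial W_n.\tag{4}$$

Property (ii) is immediate for $m=\ell_n-1$ and $m=\ell_n$. Otherwise $m=\ell_n+k+1$ with $0\le k\le n$, and every $z\in\overline{O_m}$ satisfies $|z-9k|\le6\alpha_{n+1}\le\alpha_k$. For $|u|\le1$ we have $|\sin(\pi u/9)|\le\sinh(\pi|u|/9)\le|u|$. Hence
$$|f(z)-\varphi(z)|=|s(z)h(z)|\le36\alpha_{n+1}^2\,2^{-k-8}<\alpha_{n+1}^2\,2^{-k-2}=\varepsilon_m.$$
This proves (ii).

### Step 3. Inner discs map inside, outer circles map outside

Let $f_m(w)=\bigl(f(\zeta_m+\rho_mw)-\zeta_{m+1}\bigr)/\rho_{m+1}$. By (ii) and (3), for $|w|\le1+t_m$,
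$$
\begin{aligned}
|f_m(w)-w|&\le t_m/4 &&\text{if $m$ is affine},\\
|f_m(w)-b_n(w)|&\le\alpha_{n+1}/2 &&\text{if }m=\ell_n.
\end{aligned}\tag{5}
$$
Put $\sigma_m=3t_m/4$ in the first case and $\sigma_m=\mu_n-\alpha_{n+1}/2$ in the second. By (5) and the maximum principle,
$$|f_m|\le1-\sigma_m\ \text{ on }|w|\le1-t_m,\qquad |f_m|\ge1+\sigma_m\ \text{ on }|w|=1+t_m.\tag{6}$$
By (2) and (3), $\sigma_m>t_{m+1}$ in both cases. By (1), $\sigma_{\ell_n-1}>3\delta_n$. Therefore
$$f(I_m)\subset\operatorname{int}I_{m+1},\qquad f(\partial O_m)\cap O_{m+1}=\emptyset,\qquad f(\partial O_{\ell_n-1})\cap W_n=\emptyset.\tag{7}$$

### Step 4. The Fatou components are trapped

We use the following observation twice.

> (N) If $\Omega$ is open and $f^j(\Omega)\subset O_{m+j}$ for all $j\ge0$, then $\Omega\subset F(f)$.

Indeed, the functions $f^j-\zeta_{m+j}$ are uniformly bounded on $\Omega$. By Montel's theorem, any subsequence has a further subsequence along which they converge locally uniformly and $\zeta_{m+j}$ converges in $\mathbb C\cup\{\infty\}$.

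By (7), observation (N) applies to a neighbourhood of $I_m$. Let $U_m$ be the Fatou component containing $I_m$. Then $f(U_m)\subset U_{m+1}$.

**Claim.** $U_m\subset O_m$.

For $\ell_n\ge m$ we have $f^{\ell_n+1-m}(I_m)\subset V_{\ell_n+1}\subset D(0,5\alpha_{n+1})$. By the identity theorem, every limit function of $(f^{\ell_n+1-m})_n$ on $U_m$ is therefore $0$. By normality,
$$f^{\ell_n+1-m}\to0\quad\text{locally uniformly on }U_m\text{ as }n\to\infty.\tag{8}$$

Suppose the claim is false. Take a compact path $\gamma\subset U_m$ from $\zeta_m$ to a point outside $O_m$, and put $\gamma_j=f^{j-m}(\gamma)$ for $j\ge m$. Each $\gamma_j$ is connected. If it meets both $I_j$ and $\mathbb C\setminus O_j$, then it meets $\partial O_j$. By (7), $\gamma_{j+1}$ then meets both $I_{j+1}$ and $\mathbb C\setminus O_{j+1}$. By induction, every $\gamma_j$ meets $I_j$ and $\partial O_j$.

For $\ell_n>m$, the last part of (7) now shows that $\gamma_{\ell_n}$ contains a point outside $W_n$. It also meets $I_{\ell_n}\subset W_n$, so it meets $\partial W_n$. By (4),
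$$\max_\gamma|f^{\ell_n+1-m}|\ge1.$$
This contradicts (8) and proves the claim.

### Step 5. Topology and degree

By the claim, each $U_m$ is bounded. The $U_m$ are distinct: otherwise the sequence would be eventually periodic and have bounded union, whereas $\kappa_n\in U_{\ell_n}$ tends to $\infty$. So they are wandering domains. They oscillate, because $f^{\ell_n-m}\to\infty$ on $U_m$ and (8) holds.

Let $C\subset U_m$ be a Jordan curve. Then $f^j(C)\subset O_{m+j}$ for all $j$. By the maximum principle the same holds for the interior of $C$. By (N) that interior lies in $F(f)$, and hence in $U_m$. Thus $U_m$ is simply connected.

The map $f:U_m\to U_{m+1}$ is proper, since $U_m$ is bounded and $f(\partial U_m)\subset J(f)$. On both circles $|w|=1\pm t_m$, the model map ($w$ or $b_n(w)$) has modulus greater than $1/2$, while the error in (5) is less than $1/2$. By Rouché's theorem, $f-\zeta_{m+1}$ has exactly $q_m$ zeros in each of $I_m$ and $O_m$. It therefore has exactly $q_m$ zeros in $U_m$, which proves (iv).

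### Step 6. The inner radii and the hyperbolic estimate

Put $\tau_n=t_{\ell_n-1}/2$ and $\eta_n=\delta_n/\tau_n$. By (1), $\eta_n\le1/3$ and $\eta_n\to0$. Define
$$r_m=(1-t_m)\rho_m\ \ (m\text{ affine}),\qquad r_{\ell_n}=1-\tau_n,\qquad k_n=\frac1{1+\eta_n},\qquad K_n=\frac1{1-\eta_n}.$$
Then $\overline{D(\zeta_m,r_m)}\subset I_m\subset U_m\subset O_m$, and (i) follows because $t_m\to0$.

Let $A_n=\overline{D(\kappa_n,r_{\ell_n})}$. By (6),
$$f(I_{\ell_n-1})\subset A_n\subset I_{\ell_n}.\tag{9}$$
So an orbit that lies in $A_N$ at time $\ell_N$ lies in $A_n$ at time $\ell_n$ for all $n\ge N$. It suffices to prove the inequalities in (v) for arbitrary pairs of points of $A_n$.

At a point with $x=|z-\kappa_n|\le1-\tau_n$, the hyperbolic density of $D(\kappa_n,R)$ divided by that of $G_n$ is
$$\frac{1-x}{R-x}\cdot\frac{R+Rx}{R+x}.$$
For $R=1-\delta_n$ the two factors are at most $K_n$ and $1$. For $R=1+\delta_n$ they are at least $k_n$ and $1$. The disc $A_n$ is hyperbolically convex in every larger concentric disc. Integrating along geodesics and using $I_{\ell_n}\subset U_{\ell_n}\subset O_{\ell_n}$, we get, on $A_n\times A_n$,
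$$k_n\operatorname{dist}_{G_n}\le\operatorname{dist}_{D(\kappa_n,1+\delta_n)}\le\operatorname{dist}_{U_{\ell_n}}\le\operatorname{dist}_{D(\kappa_n,1-\delta_n)}\le K_n\operatorname{dist}_{G_n}.$$
This proves (v) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $f$ be as constructed above. For $z\in U_0$ write $w_n=f^{\ell_n}(z)-\kappa_n$, and define $w_n'$ similarly for a second point $z'$.

**Lemma 4.** *Let $z\in U_0$.*

*(a) For all large $n$ we have $f^{\ell_n}(z)\in A_n$. In particular, (v) eventually applies to every pair in $U_0$.*

*(b) If $|w_N|\le1-\delta_N$, then*
$$\operatorname{dist}_{\mathbb D}\bigl(w_n,\ b_{n-1}\circ\dots\circ b_N(w_N)\bigr)\le\alpha_N/2\qquad(n>N).$$

*Proof.* (a) By the Schwarz–Pick lemma, the hyperbolic distance in $O_{\ell_n}$ from $f^{\ell_n}(z)$ to $f^{\ell_n}(\zeta_0)\in A_n$ is at most $\operatorname{dist}_{U_0}(z,\zeta_0)$. The hyperbolic distance in $O_{\ell_n}$ from $A_n$ to $\partial I_{\ell_n}$ is at least
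$$\int_{1-\tau_n}^{1-\delta_n}\frac{dx}{1+\delta_n-x}\ge\log\frac1{2\eta_n}\to\infty.$$
So $f^{\ell_n}(z)\in I_{\ell_n}$ for large $n$, and (7) and (9) give (a).

(b) From time $\ell_N$ onwards the orbit stays in the discs $I_m$. For $n\ge N$, adding the errors (5) gives
$$|w_{n+1}-b_n(w_n)|\le\frac{\alpha_{n+1}}2+\sum_{k=1}^{n+2}\frac{t_{\ell_n+k}}4<\alpha_{n+1}=\frac{\mu_n\alpha_n}6.$$
Since $|b_n(w_n)|\le1-\mu_n$, the segment from $b_n(w_n)$ to $w_{n+1}$ lies in $\{|w|\le1-5\mu_n/6\}$. The hyperbolic density there is at most $12/(5\mu_n)$, so
$$\operatorname{dist}_{\mathbb D}(w_{n+1},b_n(w_n))\le2\alpha_n/5.$$
The maps $b_n$ do not increase hyperbolic distance. Hence the total error is at most $\frac25\sum_{n\ge N}\alpha_n\le\frac{12}{25}\alpha_N$. ∎

We now make two independent choices. First, let $(\beta_n)$ be one of the three sequences
$$\beta_n(w)=w^2,\qquad \beta_n(w)=w\,\frac{w+\lambda_n}{1+\lambda_nw}\quad(\lambda_n=1-4^{-n-1}),\qquad \beta_n(w)=w.$$
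Second, let either $c_n=0$ for all $n$, or $c_n=n/(n+1)$ for all $n$. Apply the construction to
$$b_n=M_{n+1}\circ\beta_n\circ M_n^{-1},\qquad\text{where } M_n(w)=\frac{w+c_n}{1+c_nw}.$$
These three kinds of $\beta_n$ appear in [BEFRS1, ERS]. For moving orbits to the boundary by Möbius maps, compare [BEFRS2, Section 8].

Each $M_n$ is a hyperbolic isometry, $M_0$ is the identity, and
$$b_{n-1}\circ\dots\circ b_N=M_n\circ\beta_{n-1}\circ\dots\circ\beta_N\circ M_N^{-1}.$$

### The choice of $(\beta_n)$ determines the hyperbolic type

*First sequence.* The distance between any two model orbits tends to $0$. By Lemma 4, any $z,z'\in U_0$ satisfy
$$\limsup_{n\to\infty}\operatorname{dist}_{\mathbb D}(w_n,w_n')\le\alpha_N$$
for every large $N$. So these distances tend to $0$. By (v) and the Schwarz–Pick lemma, $U_0$ is contracting.

*Second sequence.* Since $f:U_0\to U_1$ is onto, we can choose $z,z'$ with $w_0=0$ and $w_0'=3/4$. We have $\beta_n(0)=0$, $\beta_n(x)\ge\lambda_nx$ on $[0,1)$, and
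$$\prod_{n\ge0}\lambda_n\ge1-\sum_{n\ge0}4^{-n-1}=\tfrac23.$$
So the two model orbits stay at distance at least $\operatorname{dist}_{\mathbb D}(0,1/2)=\log3$. Lemma 4(b) with $N=0$ gives
$$\operatorname{dist}_{\mathbb D}(w_n,w_n')\ge\log3-1>0.$$
By (v), $U_0$ is not contracting. Each map $f:U_{\ell_n}\to U_{\ell_n+1}$ has degree $2$, so it strictly decreases the distance between these two orbits. Hence $U_0$ is not eventually isometric, and so it is semi-contracting.

*Third sequence.* By (iv), every $f:U_m\to U_{m+1}$ is a conformal isomorphism. So $U_0$ is eventually isometric.

### The choice of $(c_n)$ determines the boundary type

Let $z\in U_0$. Along the affine indices, $\operatorname{diam}U_m\to0$. For large $n$, the Euclidean distance from $f^{\ell_n}(z)$ to $\partial U_{\ell_n}$ differs from $1-|w_n|$ by at most $\delta_n$.

Since $b_n(c_n)=c_{n+1}$, Lemma 4 and the Schwarz–Pick lemma show that $\operatorname{dist}_{\mathbb D}(w_n,c_n)$ is bounded for large $n$. If $c_n=0$ for all $n$, then $\limsup|w_n|<1$ and the type is bungee. If $c_n\to1$, then $|w_n|\to1$ and the type is converging.

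The $3\times2$ choices give all six types. ∎
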